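\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.35cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ham}{\operatorname{ham}}
\newcommand{\EP}{Erd\H{o}s-P\'osa}
\let\le\leqslant
\let\ge\geqslant

\title{The coarse Menger and grid theorems\\ hold with high probability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The coarse analogues of Menger's theorem and of the grid theorem are both false. We prove that both become true, in all graphs, once the paths or the grid may be random and need only be fat at each individual vertex with probability $1-\eps$.

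More precisely, for any vertex sets $S,T$ in a graph, either $k-1$ balls of radius $\cO(q\eps^{-1}\log(k/\eps))$ separate $S$ from $T$, or there is a random system of $k$ disjoint $S$--$T$ paths such that each ball of radius $q$ meets two of them with probability at most $\eps$.

This yields a coarse max-flow min-cut theorem: either $k-1$ balls of radius $\cO(qk\log k)$ separate $S$ from $T$, or there is a flow of value $0.99k$ that sends at most one unit through each ball of radius $q$. A new construction shows that this radius is optimal up to the logarithm, however many balls are allowed.

We also prove that rooted random grids are exactly the obstructions to being quasi-isometric to a graph of bounded tree-width.
\end{abstract}

\section{An Unexpected Party}\label{sec:intro}

If $k-1$ vertices meet all paths between two vertex sets $S$ and $T$, then no $k$ of these paths are disjoint. Menger's theorem~\cite{Menger} says that this is the only obstruction. Much of structural graph theory is built on it, including the grid theorem of Robertson and Seymour~\cite{RS86}, which in turn extends the \EP\ theorem~\cite{EP65} from cycles to all planar minors.

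\emph{Coarse graph theory} seeks large-scale versions of such results, in which disjoint objects become distant objects and vertices become balls of bounded radius. Georgakopoulos and Papasoglu~\cite{GP25} conjectured coarse versions of all three theorems. The coarse Menger conjecture, posed independently by Albrechtsen, Huynh, Jacobs, Knappe and Wollan~\cite{AHJKW}, predicts that there are either $k$ pairwise distant $S$--$T$ paths or $k-1$ balls of bounded radius separating $S$ from $T$. The coarse grid conjecture predicts that graphs with no large fat grid minor are quasi-isometric to graphs of bounded tree-width.

Albrechtsen, Bonamy, Bourneuf and Davies~\cite{ABBD} recently proved the coarse \EP\ conjecture for cycles. The classical route from cycles to planar graphs is closed, however. The coarse Menger conjecture holds for $k=2$~\cite{AHJKW,GP25}, but Nguyen, Scott and Seymour refuted it for $k=3$~\cite{NSS1}, even with any bounded number of balls~\cite{NSS4}. Albrechtsen and Davies~\cite{AD} then refuted the coarse grid conjecture, and found a planar graph without the coarse \EP\ property.

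Positive results have since been obtained by restricting the graph. The coarse Menger conjecture holds in graphs of bounded path-width~\cite{DNSS}, and a version of it holds for hyperbolic graphs and finitely presented groups~\cite{Alb}. With more balls it holds on surfaces~\cite{BPP} and in proper minor-closed classes~\cite{Liu}. Related statements whose bounds grow with the number of vertices appear in~\cite{CCEL}.

In this paper we keep the graph arbitrary, and we keep the covering side of both conjectures as it was. We relax the packing side instead. Being far apart is a conjunction of local conditions, one for each vertex. We show that a random choice satisfies each of these conditions with probability as close to $1$ as we like.

A \emph{$k$-linkage} from $S$ to $T$ is a set of $k$ disjoint $S$--$T$ paths. It is \emph{$q$-fat at} a vertex $v$ if at most one of its paths meets the ball of radius $q$ around $v$. Thus a linkage is $q$-fat at every vertex if and only if its paths are pairwise at distance more than $2q$.

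\begin{theorem}\label{thm:menger}
There is a function $r_{\ref{thm:menger}}$ with the following property. Let $k,q\in\N$ and $0<\eps\le 1/2$, let $G$ be a finite or infinite graph, and let $S,T\subseteq V(G)$. Then at least one of the following holds:
\begin{enumerate}[label=\rm(\roman*)]
\item at most $k-1$ balls of radius $r_{\ref{thm:menger}}(k,\eps)\cdot q$ separate $S$ from $T$;
\item there is a random $k$-linkage from $S$ to $T$ that, for each $v\in V(G)$, is $q$-fat at $v$ with probability at least $1-\eps$.
\end{enumerate}
One may take $r_{\ref{thm:menger}}(k,\eps)=4\lceil 2\eps^{-1}\ln(4k/\eps)\rceil$. Moreover, the number of values taken by the random linkage is bounded in terms of $k$ and $\eps$.
\end{theorem}

The same statement with $\eps=0$ is the coarse Menger conjecture. Its counterexamples force two paths of every linkage to come close somewhere. Theorem~\ref{thm:menger} shows that no graph can force this to happen at any particular place.

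Averaging over the linkage gives a coarse max-flow min-cut theorem. A \emph{$q$-flow} from $S$ to $T$ assigns non-negative weights to finitely many $S$--$T$ paths so that the paths meeting any one ball of radius $q$ have total weight at most $1$. Its \emph{value} is the sum of all the weights. If $k-1$ balls of radius $q$ separate $S$ from $T$, then no $q$-flow has value more than $k-1$. The converse holds with larger balls, and with no loss in their number: take $\delta=1/(2k)$ below.

\begin{corollary}\label{cor:flow}
Let $k,q\in\N$ and $0<\delta\le1/2$, and let $S,T$ be vertex sets in a graph. Then either at most $k-1$ balls of radius $\cO\big(q\cdot\frac{k}{\delta}\log\frac{k}{\delta}\big)$ separate $S$ from $T$, or there is a $q$-flow from $S$ to $T$ of value at least $(1-\delta)k$.
\end{corollary}

Since the random linkage takes boundedly many values, there is also a version with no weights. It says that a bounded number of paths always suffices to certify high coarse connectivity.

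\begin{corollary}\label{cor:list}
For every $k\in\N$ there is an $m\in\N$ with the following property. Let $q\in\N$, and let $S,T$ be vertex sets in a graph. Then either at most $2k-1$ balls of radius $\cO(qk\log(2k))$ separate $S$ from $T$, or there are $m$ (not necessarily distinct) $S$--$T$ paths such that no ball of radius $q$ meets more than $m/k$ of them.
\end{corollary}

In the coarse \EP\ theorem~\cite{ABBD}, and in Liu's theorem for minor-closed classes~\cite{Liu}, the radius does not depend on $k$. Here it has to, and the dependence we obtain is optimal up to the logarithm.

\begin{theorem}\label{thm:lower}
For all $N,R\in\N$ there are a finite graph $G$ and $S,T\subseteq V(G)$ such that no $N$ balls of radius $R$ separate $S$ from $T$, while every $1$-flow from $S$ to $T$ has value at most $4(R+1)$.
\end{theorem}

We turn to the grid theorem. Fatness of a minor model at a vertex is defined just as for linkages (see Section~\ref{sec:prelim}). A random model needs to be anchored, since otherwise it could avoid each vertex simply by being small and placed at random. We say that a model of the $(t\times t)$-grid is \emph{rooted at} a set $W$ of $t$ vertices if each branch set of its first column contains a vertex of $W$. A \emph{$(t,q,\eps)$-mirage} in $G$ is a random model of the $(t\times t)$-grid, always rooted at the same set, that for each $v\in V(G)$ is $q$-fat at $v$ with probability at least $1-\eps$. A vertex set is \emph{$(N,r)$-centred} if it is covered by at most $N$ balls of radius $r$.

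\begin{theorem}\label{thm:grid}
There are functions $f_{\ref{thm:grid}}$ and $r_{\ref{thm:grid}}$ with the following property. Let $t,q\in\N$ and $0<\eps\le1/2$, and let $G$ be a finite graph.
\begin{enumerate}[label=\rm(\roman*)]
\item If $G$ has no $(t,q,\eps)$-mirage, then it has a tree-decomposition with $(f_{\ref{thm:grid}}(t),\,r_{\ref{thm:grid}}(t,\eps)\cdot q)$-centred bags.
\item If $G$ has a $(t,q,\eps)$-mirage, then it has no tree-decomposition with $(N,q)$-centred bags for any $N<\min\{t/2,1/\eps\}$.
\end{enumerate}
\end{theorem}

Nguyen, Scott and Seymour~\cite{NSStw} and Hickingbotham~\cite{Hick} proved that a class of finite graphs is quasi-isometric, with uniform constants, to a class of bounded tree-width if and only if, for some $N$ and $r$, all its members have tree-decompositions with $(N,r)$-centred bags. Theorem~\ref{thm:grid} therefore gives a characterisation of the kind that the coarse grid conjecture was meant to provide.

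\begin{corollary}\label{cor:qi}
A class of finite graphs is quasi-isometric to a class of bounded tree-width if and only if there are $t,q\in\N$ and $\eps>0$ such that none of its members has a $(t,q,\eps)$-mirage.
\end{corollary}

It also shows that mirages account for every failure of the coarse \EP\ property.

\begin{corollary}\label{cor:EP}
Let $H$ be a connected graph, let $k,t,q\in\N$ and $0<\eps\le 1/2$, and let $G$ be a finite graph with no $(t,q,\eps)$-mirage. Then either $G$ has a $q$-fat model of $k\cdot H$, or at most $(k-1)f_{\ref{thm:grid}}(t)$ balls of radius $(r_{\ref{thm:grid}}(t,\eps)+1)q$ together meet all $q$-fat models of $H$.
\end{corollary}

\paragraph{Plan of the paper.}
Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:sketch} outlines the arguments. Section~\ref{sec:mushroom} proves our main lemma, from which Section~\ref{sec:menger} derives Theorem~\ref{thm:menger} and its corollaries. Sections~\ref{sec:pecking} and~\ref{sec:grid} prove Theorem~\ref{thm:grid} and Corollary~\ref{cor:EP}. Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}, and Section~\ref{sec:discussion} lists what remains open.

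\section{Preliminaries}\label{sec:prelim}

We write $\N=\{1,2,\dots\}$ and $[n]=\{1,\dots,n\}$.

\subsection{Distances, balls and separators}

We denote distance in a graph $G$ by $d_G$, and the set of vertices within distance $r$ of a vertex or set $X$ by $B_G(X,r)$. A \emph{ball} is a set $B_G(v,r)$ with $v\in V(G)$. A \emph{geodesic} of $G$ is a shortest path between its ends. A vertex set is \emph{connected} if it is nonempty and induces a connected subgraph. We write $N_G(U)$ for the set of vertices outside $U$ that have a neighbour in $U$.

An \emph{$S$--$T$ path} has one end in $S$ and the other in $T$; it may be a single vertex. A vertex set \emph{separates} $S$ from $T$ if it meets every $S$--$T$ path, and a family of sets does so if its union does. We use Menger's theorem in the following form, which also holds in infinite graphs~\cite{Diestel}: for each integer $i\ge0$, either at most $i$ vertices separate $S$ from $T$, or there are $i+1$ disjoint $S$--$T$ paths.

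\subsection{Fat minors}

A \emph{model} of a graph $H$ in $G$ consists of disjoint connected \emph{branch sets} $V_x$ for $x\in V(H)$ and internally disjoint \emph{branch paths} $E_{xy}$ for $xy\in E(H)$, where $E_{xy}$ joins $V_x$ to $V_y$ and avoids the other branch sets. These sets and paths are its \emph{members}. Two members are \emph{incident} if they are $V_x$ and $E_{xy}$ for some edge $xy$.

The model is \emph{$q$-fat} if any two distinct members that are not incident have distance at least $q$. It is \emph{$q$-fat at $v$} if any two distinct members that meet $B_G(v,q)$ are incident. So it is $q$-fat at every vertex if and only if it is $(2q+1)$-fat.

The $(t\times t)$-grid has vertex set $[t]^2$, and $(i,j)$ lies in row $i$ and column $j$.

\subsection{Tree-decompositions and tangles}

In this subsection $G$ is finite. We need two standard properties of any tree-decomposition of $G$ (see~\cite{Diestel,GL70}).
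\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} For every $W\subseteq V(G)$ there is a bag whose deletion leaves no component with more than $|W|/2$ vertices of $W$.
\item\label{T2} Every family of connected vertex sets either has $k$ disjoint members, or there are at most $k-1$ bags that together meet all its members.
\end{enumerate}

A \emph{separation} of $G$ is a pair $(A,B)$ with $A\cup B=V(G)$ and no edge between $A\setminus B$ and $B\setminus A$. Its \emph{order} is $|A\cap B|$. A \emph{tangle of order $K$} is a set $\cT$ of separations of order less than $K$ that contains exactly one of $(A,B)$ and $(B,A)$ for each such separation, and that has no three members with $G[A_1]\cup G[A_2]\cup G[A_3]=G$. A vertex set $Z$ is \emph{free} in $\cT$ if no $(A,B)\in\cT$ of order less than $|Z|$ has $Z\subseteq A$. We use the rooted grid theorem of Marx, Seymour and Wollan.

\begin{theorem}[\cite{MSW}]\label{thm:MSW}
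For every $g\in\N$ there is a $\theta(g)\in\N$ with the following property. Let $Z$ be a set of $g$ vertices that is free in a tangle of order at least $\theta(g)$ in a finite graph. Then there are disjoint connected sets $N_x$ for $x\in[g]^2$ such that an edge joins $N_x$ to $N_y$ whenever $xy$ is an edge of the $(g\times g)$-grid, and each $N_{(i,1)}$ contains a vertex of $Z$.
\end{theorem}

\section{Proof sketch and overview}\label{sec:sketch}

Suppose that we had a random partition of $G$ into connected clusters of bounded radius, such that each ball of radius $q$ is likely to lie inside one cluster. We could then contract the clusters and apply Menger's theorem. A small separator would consist of few clusters. Disjoint paths would use distinct clusters, and so be fat at every vertex whose ball is unbroken. Expanders show that such a partition need not exist.

Our remedy is to cluster only the parts of $G$ that the paths use, and to find the paths and the clusters together. Suppose that the present clusters carry $i$ disjoint paths. We contract the clusters, and we also contract each component of the unclustered part, however large it is. A separator of size $i$ in the resulting graph must lie on the $i$ known paths, so it consists of clusters. If there is no such separator, we get $i+1$ paths that cross each unclustered component at most once, and they can cross it along a geodesic.

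It then remains to cluster one geodesic per component. This is a one-dimensional task, and it takes two random radii. After $k$ such steps each ball has been at risk only $2k$ times, whatever the geometry of $G$.

Growing neighbourhoods of geodesics by truncated exponential radii in the remaining graph is the method that Abraham, Gavoille, Gupta, Neiman and Talwar~\cite{AGGNT} use to partition minor-free graphs. Random radii of this kind go back to Linial and Saks~\cite{LS} and Bartal~\cite{Bartal}. In~\cite{AGGNT} the excluded minor limits how often a ball is at risk. Here the number of augmentations does.

For the grid theorem, we first find a bounded set $W$ that few balls cannot split evenly. We then cluster so as to capture the connectivity between all subsets of $W$, and apply Theorem~\ref{thm:MSW} to the graph of clusters.

\section{The mushroom lemma (aka Clustering along the paths)}\label{sec:mushroom}

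A \emph{clustering} of $G$ is a finite set $\cC$ of disjoint connected vertex sets, called \emph{clusters}. They need not cover $G$. The \emph{cluster graph} $G_\cC$ has vertex set $\cC$, and two clusters are adjacent if an edge of $G$ joins them. For $S,T\subseteq V(G)$, an \emph{$S$--$T$ path in $G_\cC$} is a path from a cluster meeting $S$ to a cluster meeting $T$. A vertex set is \emph{unbroken} by $\cC$ if it lies inside one cluster or is disjoint from all of them.

\begin{lemma}[Mushroom lemma]\label{lem:mushroom}
Let $k,p,q\in\N$ and $0<\eps\le1/2$, and put $n:=\lceil 2\eps^{-1}\ln(4kp/\eps)\rceil$. Let $(S_1,T_1),\dots,(S_p,T_p)$ be pairs of vertex sets in a graph $G$. Then there is a random clustering $\cC$ of $G$, taking at most $(n+1)^{2kp}$ values, such that:
\begin{enumerate}[label=\rm(M\arabic*)]
\item\label{M1} every cluster lies in a ball of radius $4nq$;
\item\label{M2} in every outcome and for every $j\in[p]$, either $G_\cC$ has $k$ disjoint $S_j$--$T_j$ paths, or fewer than $k$ clusters separate $S_j$ from $T_j$ in $G$;
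\item\label{M3} for each $v\in V(G)$, the ball $B_G(v,q)$ is unbroken with probability at least $1-\eps$.
\end{enumerate}
\end{lemma}

We begin with the augmentation step, which involves no randomness.

\begin{lemma}\label{lem:augment}
Let $\cC$ be a clustering of $G$ such that $G_\cC$ has $i\ge0$ disjoint $S$--$T$ paths, and let $F:=G-\bigcup\cC$. Then at least one of the following holds:
\begin{enumerate}[label=\rm(\roman*)]
\item some $i$ clusters separate $S$ from $T$ in $G$;
\item there is a finite set $\cQ$ of geodesics of $F$, lying in distinct components of $F$, such that $G_{\cC'}$ has $i+1$ disjoint $S$--$T$ paths for every clustering $\cC'\supseteq\cC$ that covers the paths in $\cQ$.
\end{enumerate}
\end{lemma}

\begin{proof}
The clusters and the components of $F$ partition $V(G)$ into connected \emph{parts}. Let $G^*$ be obtained from $G$ by contracting each part to a vertex, and let $S^*$ and $T^*$ be the sets of parts meeting $S$ and $T$. Note that $G_\cC$ is a subgraph of $G^*$.

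Suppose that a set $X$ of at most $i$ vertices separates $S^*$ from $T^*$ in $G^*$. It meets each of the $i$ disjoint paths in $G_\cC$, so it consists of exactly $i$ clusters. Every $S$--$T$ path of $G$ maps to an $S^*$--$T^*$ walk in $G^*$, and hence meets one of these clusters. So (i) holds.

Otherwise, Menger's theorem gives $i+1$ disjoint $S^*$--$T^*$ paths in $G^*$. We lift each of them to an $S$--$T$ path of $G$. To do so, choose a vertex of $S$ in its first part, a vertex of $T$ in its last part, and an edge between every two consecutive parts, and join these up by a shortest path inside each part. Let $P_0,\dots,P_i$ be the lifted paths. Each part meets at most one of them. A component of $F$ that meets one of them does so in a single geodesic of $F$, and we let $\cQ$ be the set of these geodesics.

Let $\cC'\supseteq\cC$ be a clustering that covers $\cQ$. Then it covers $P_0,\dots,P_i$. Each cluster of $\cC'\setminus\cC$ is connected and disjoint from $\bigcup\cC$, so it lies in a component of $F$. Hence every cluster of $\cC'$ lies in one part, and meets at most one of $P_0,\dots,P_i$. The clusters that meet any one of these paths contain an $S$--$T$ path of $G_{\cC'}$, so (ii) holds.
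\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mushroom}]
Put $L:=2nq$. We start with the empty clustering and add clusters in rounds. A cluster is never changed once it has been added.
\medskip

\noindent\textbf{One round:}
Let $F$ be the graph obtained from $G$ by deleting the present clusters. A round starts from a finite set of paths of $F$, its \emph{spores}. Each spore has at most $2L+1$ vertices, and any two spores have distance at least $2L+2$ in $F$. Independently of the past, we pick a single number $J\in\{0,\dots,n\}$ with
\begin{equation}\label{eq:J}
\Pr[J\ge a]=(1-\eps/2)^a\qquad\text{for }0\le a\le n.
\end{equation}
For each spore $\sigma$ we then add the cluster $B_F(\sigma,2qJ)$.

The new clusters are connected and avoid the old ones. Since $2qJ\le L$, they are pairwise disjoint and non-adjacent. Each lies within distance $2L=4nq$ of a middle vertex of its spore, which gives~\ref{M1}.
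\medskip

\noindent\textbf{Covering geodesics in two rounds:}
Let $\cQ$ be a finite set of geodesics in distinct components of $F$. Divide each $Q\in\cQ$ into consecutive vertex-disjoint segments of $2L+1$ vertices, the last of which may be shorter, and number them in order. Since $Q$ is a geodesic, distinct segments of the same parity have distance at least $2L+2$ in $F$. Segments of different geodesics have infinite distance in $F$.

We first run a round whose spores are all the odd segments. Again because $Q$ is a geodesic, and the only one in its component, this round removes just an initial and a final piece from each even segment. So what remains of an even segment is a path or empty. Deleting vertices does not decrease distances, so these remainders can be the spores of a second round. After that round every path in $\cQ$ is covered.
\medskip

\noindent\textbf{The construction:}
We treat the pairs $(S_j,T_j)$ in turn. For each pair, we apply Lemma~\ref{lem:augment} with $i=0,1,\dots,k-1$. If its first outcome occurs, we move on to the next pair. If its second outcome occurs, we cover $\cQ$ in two rounds, after which the cluster graph has $i+1$ disjoint $S_j$--$T_j$ paths. Adding clusters later destroys neither these paths nor a separator. Hence~\ref{M2} holds.

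There are at most $2kp$ rounds. We make every choice other than that of $J$ in a fixed way, depending only on the history. Then $\cC$ is a function of $2kp$ independent copies of $J$, and takes at most $(n+1)^{2kp}$ values.
\medskip

\noindent\textbf{Balls are rarely broken:}
Fix $v\in V(G)$ and let $B:=B_G(v,q)$. Consider a round, and condition on a history in which $B$ has so far met no cluster. Then $B\subseteq V(F)$. Any two vertices of $B$ are joined through $v$ inside $B$, so they have distance at most $2q$ in $F$.

Let $a$ be the least non-negative integer such that $B$ is within distance $2qa$ of a spore in $F$, with $a=\infty$ if there is none. If $J<a$, then $B$ meets no new cluster. If $J\ge a$, then it meets one. If $J>a$, then the new clusters cover $B$. As they are pairwise non-adjacent and $B$ is connected, $B$ then lies inside one of them, and stays unbroken for good.

So $B$ can only end up broken if $J=a$ in the round in which it first meets a cluster. By~\eqref{eq:J}, for every value of $a$ we have
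\[
\Pr[J=a]\le\frac\eps2\cdot\Pr[J\ge a]+(1-\eps/2)^n.
\]
Here $J\ge a$ is the event that $B$ first meets a cluster in this round, and these events are disjoint for different rounds. Averaging over the histories and summing over the rounds, we find that $B$ is broken with probability at most
\[
\frac\eps2+2kp\cdot e^{-\eps n/2}\le\frac\eps2+2kp\cdot\frac{\eps}{4kp}=\eps.
\]
This proves~\ref{M3}.
\end{proof}

\section{Proof of coarse Menger (There and back again)}\label{sec:menger}

\begin{proof}[Proof of Theorem~\ref{thm:menger}]
Apply Lemma~\ref{lem:mushroom} to the single pair $(S,T)$, so that $4n=r_{\ref{thm:menger}}(k,\eps)$. If in some outcome fewer than $k$ clusters separate $S$ from $T$, then (i) holds by~\ref{M1}.

Otherwise, by~\ref{M2}, every outcome gives $k$ disjoint $S$--$T$ paths in $G_\cC$. For each of them, choose an $S$--$T$ path of $G$ inside the union of its clusters. This is a $k$-linkage that is covered by $\cC$, and each cluster meets at most one of its paths. It is therefore $q$-fat at $v$ whenever $B_G(v,q)$ is unbroken. So (ii) follows from~\ref{M3}. The linkage takes at most $(n+1)^{2k}$ values.
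\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:flow}]
Apply Theorem~\ref{thm:menger} with $\eps:=\delta/k$. We may assume that (ii) holds. The expected number of paths of the linkage that meet a given ball of radius $q$ is at most $1+\eps k=1+\delta$. Give each path, as its weight, the probability that it belongs to the linkage divided by $1+\delta$. This is a $q$-flow of value $k/(1+\delta)\ge(1-\delta)k$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:list}]
Apply Theorem~\ref{thm:menger} with $2k$ in place of $k$ and with $\eps:=1/(2k)$. We may assume that (ii) holds. By construction, the linkage is a function of $4k$ independent copies of $J$. By~\eqref{eq:J}, the probability of each value of $J$ is a multiple of $(4k)^{-n}$, where $n$ depends only on $k$. So the linkage is a uniformly random entry in a list of $D:=(4k)^{4kn}$ linkages. These have $m:=2kD$ paths in total, and any ball of radius $q$ meets at most $D+\eps D\cdot 2k=m/k$ of them.
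\end{proof}

\section{The pecking order lemma (aka Finding a linked set)}\label{sec:pecking}

A set $W\subseteq V(G)$ is \emph{$(K,r)$-linked} if, for every set $X$ of at most $K$ vertices, some component of $G-B_G(X,r)$ contains more than two thirds of $W$. We need a linked set whose size does not depend on $r$. The question of whether balanced separators by balls give tree-decompositions with centred bags was raised by Abrishami et al.~\cite{ACKPPR}, and we prove the form that we use.

The classical argument cuts off one component at a time while guarding its neighbourhood with few vertices. With balls in place of vertices, the radii threaten to grow at every step. We prevent this by ranking the guards and letting the radius of each depend only on its rank.

\begin{lemma}[Pecking order lemma]\label{lem:pecking}
Let $K,r\in\N$ and $M:=120K^2$. Every finite graph $G$ has a $(K,r)$-linked set of size $M$ or a tree-decomposition with $(M+K,Mr)$-centred bags.
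\end{lemma}

\begin{proof}
Assume that there is no such linked set. A sequence $(z_1,\dots,z_m)$ of vertices with $0\le m\le M$ \emph{guards} a set $U\subseteq V(G)$ if
\[
N_G(U)\subseteq\bigcup_{i\in[m]}B_G\big(z_i,(M+1-i)r\big).
\]
Observe that deleting a term from the sequence does not decrease the radius of any other term.

We show that if a nonempty set $U$ is guarded by a sequence of length $m$, then $G[U\cup N_G(U)]$ has a tree-decomposition whose bags are $(M+K,Mr)$-centred in $G$, and in which some bag contains $N_G(U)$. The lemma is the case $U=V(G)$ and $m=0$. We use induction on $(|U|,m)$, ordered lexicographically.

Suppose that $Y\subseteq U$ is $(K,r)$-centred, and that the induction hypothesis applies to every component $U'$ of $G[U\setminus Y]$. The set $N_G(U)\cup Y$ is $(M+K,Mr)$-centred and contains each $N_G(U')$. So we obtain the desired decomposition by taking this set as a bag and attaching the decompositions for the sets $U'$ to it. We use this twice.

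If $m<M$, take $Y:=\{u\}$ for any $u\in U$. Each $U'$ is smaller than $U$ and is guarded by $(z_1,\dots,z_m,u)$, so we are done. We may thus assume that $m=M$.

If $d_G(z_i,z_j)\le(j-i)r$ for some $i<j$, then the ball of $z_j$ lies inside that of $z_i$. We can then delete $z_j$ and apply induction. So we may assume that
\begin{equation}\label{eq:spread}
d_G(z_i,z_j)>(j-i)r\qquad\text{for all }i<j.
\end{equation}
In particular the $z_i$ are distinct. They do not form a $(K,r)$-linked set. Hence there are vertices $x_1,\dots,x_K$, not necessarily distinct, such that for $X:=\{x_1,\dots,x_K\}$ every component of $G-B_G(X,r)$ contains at most $2M/3$ of the $z_i$.

Take $Y:=U\cap B_G(X,r)$. Let $U'$ be a component of $G[U\setminus Y]$, and let $C$ be the component of $G-B_G(X,r)$ that contains it. It suffices to guard $U'$ by a sequence of length $M-1$.
\medskip

\noindent\textbf{Choosing guards to dismiss:}
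Call an index $i$ \emph{spare} if $z_i\notin C$ and $d_G(z_i,X)\ge(6K+2)r$. By~\eqref{eq:spread}, each vertex of $X$ has distance less than $(6K+2)r$ from at most $12K+4$ of the $z_i$. So the number of spare indices is at least
\[
M/3-K(12K+4)\ge24K^2.
\]
Divide $[M]$ into $20K$ intervals of $6K$ indices. One of them contains $K+1$ spare indices $i_1,\dots,i_{K+1}$. We replace $z_{i_\ell}$ by $x_\ell$ for each $\ell\in[K]$, and then delete $z_{i_{K+1}}$.
\medskip

\noindent\textbf{The new sequence guards $U'$:}
Let $y\in N_G(U')$. If $y\in B_G(X,r)$, then $y$ is covered, because all radii are at least $r$. Otherwise $y\in C$ and $y\in N_G(U)$. So $d_G(z_i,y)\le(M+1-i)r$ for some $i$, and we may assume that $i\in\{i_1,\dots,i_{K+1}\}$.

Since $z_i\notin C$, a shortest $z_i$--$y$ path meets $B_G(x_\ell,r)$ for some $\ell$. As $i$ is spare and $i_\ell-i<6K$, we get
\[
d_G(x_\ell,y)\le d_G(z_i,y)-d_G(z_i,x_\ell)+2r\le(M+1-i-6K)r\le(M+1-i_\ell)r.
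\]
So $y$ lies in the ball of $x_\ell$.
\end{proof}

\section{Fata Morgana (aka The grid theorem)}\label{sec:grid}

\begin{proof}[Proof of Theorem~\ref{thm:grid}\,(i)]
\textbf{Definition of parameters:}
With $\theta$ as in Theorem~\ref{thm:MSW}, let
\begin{gather*}
g:=4t,\qquad K:=\max\{\theta(g),2g\},\qquad M:=120K^2,\qquad p:=4^M,\\
\eps':=2^{-M}\eps,\qquad n:=\lceil 2(\eps')^{-1}\ln(4Kp/\eps')\rceil,\qquad r:=4nq.
\end{gather*}
Set $f_{\ref{thm:grid}}(t):=M+K$ and $r_{\ref{thm:grid}}(t,\eps):=4nM$. By Lemma~\ref{lem:pecking}, we may assume that $G$ has a $(K,r)$-linked set $W$ of size $M$. We shall find a $(t,q,\eps)$-mirage.

Apply Lemma~\ref{lem:mushroom}, with parameters $K,p,q,\eps'$, to all $p$ ordered pairs of subsets of $W$. For now, fix one outcome $\cC$. By~\ref{M2} for the pairs $(\{w\},\{w\})$, the clusters cover $W$. The \emph{weight} of a set of clusters is the number of vertices of $W$ that they contain.
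\medskip

\noindent\textbf{A tangle in the cluster graph:}

\begin{claim}\label{cl:heavy}
For every set $X$ of fewer than $K$ clusters, some component of $G_\cC-X$ has weight more than $2M/3$.
\end{claim}

\begin{proof}
Suppose not. Then we can divide the components into two classes, each of weight at most $2M/3$. Indeed, if some component has weight at least $M/3$, let it be the first class. Otherwise, add components to the first class until its weight reaches $M/3$ or none are left.

Let $S$ consist of the vertices of $W$ outside the second class, and $T$ of those outside the first. Then $|S|,|T|\ge M/3$, and $X$ meets every $S$--$T$ path in $G_\cC$. By~\ref{M2} and~\ref{M1}, fewer than $K$ balls of radius $r$ separate $S$ from $T$ in $G$. But after deleting these balls some component contains more than $2M/3$ vertices of $W$, and so meets both $S$ and $T$. This is a contradiction.
\end{proof}

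Let $\cT$ consist of the separations $(A,B)$ of $G_\cC$ of order less than $K$ for which the component of $G_\cC-(A\cap B)$ given by Claim~\ref{cl:heavy} lies in $B$. For each of these, $A$ has weight less than $M/3$. Hence $\cT$ is a tangle of order $K$. Note also that a separation $(A,B)$ of order less than $K$ belongs to $\cT$ as soon as $A$ has weight at most $2M/3$.

\begin{claim}\label{cl:free}
Some $g$ clusters of positive weight form a set that is free in $\cT$.
\end{claim}

\begin{proof}
The empty set is free. So it suffices to extend any free set $Z$ of fewer than $g$ such clusters by one more. Choose $(A,B)\in\cT$ of order at most $|Z|$ with $Z\subseteq A$ and $A$ maximal; the separation $(Z,\cC)$ is a candidate. Since $A$ has weight less than $M/3$, there is a cluster $z\notin A$ of positive weight.

Suppose that $Z\cup\{z\}$ is not free. Then it lies in $A'$ for some $(A',B')\in\cT$ of order at most $|Z|$. The orders of $(A\cap A',B\cup B')$ and $(A\cup A',B\cap B')$ sum to at most $2|Z|<K$. Both separations belong to $\cT$, because $A\cup A'$ has weight less than $2M/3$. The first has order at least $|Z|$, as $Z$ is free. So the second has order at most $|Z|$, contrary to the maximality of $A$.
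\end{proof}

\noindent\textbf{The model:}
Apply Theorem~\ref{thm:MSW} in $G_\cC$ to the set from Claim~\ref{cl:free}, and replace each set of clusters by its union. This gives disjoint connected sets $N_x\subseteq V(G)$ for $x\in[g]^2$, each a union of clusters. An edge joins $N_x$ to $N_y$ whenever $x$ and $y$ are adjacent in the grid, and each $N_{(i,1)}$ meets $W$.

Call the vertices $(4i-3,4j-3)$ with $i,j\in[t]$ \emph{principal}. Together with the straight paths of length $4$ between them, which we call \emph{links}, they form a subdivision of the $(t\times t)$-grid. For a principal vertex $x$, let $V_x$ be the union of $N_x$ and the sets $N_y$ for the neighbours $y$ of $x$ on links. For a link $x\,y\,z\,y'x'$, let $E_{xx'}$ be an $N_y$--$N_{y'}$ path whose interior lies in $N_z$.

These sets and paths form a model of the $(t\times t)$-grid, rooted at some subset $W_\cC$ of $W$. Each $N_y$ meets at most one branch set and at most one branch path, and if it meets both then they are incident. The same is therefore true of each cluster. Since the clusters cover the model, it is $q$-fat at $v$ whenever $B_G(v,q)$ is unbroken.
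\medskip

\noindent\textbf{Fixing the roots:}
Now let $\cC$ be random again. There is a set $W'\subseteq W$ with $\Pr[W_\cC=W']\ge2^{-M}$, and we condition on this event. The model is then always rooted at $W'$. By~\ref{M3}, it fails to be $q$-fat at any given vertex with probability at most $2^M\eps'=\eps$. So it is a $(t,q,\eps)$-mirage.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:grid}\,(ii)]
Let the mirage be rooted at $W$, and suppose that there is such a tree-decomposition. By~\ref{T1}, there is a set $X$ of at most $N$ vertices such that no component of $G-B_G(X,q)$ contains more than $t/2$ vertices of $W$. Since $N\eps<1$, some outcome of the mirage is $q$-fat at every vertex of $X$.

By a row or column of this model we mean the union of the branch sets and branch paths along it. For $x\in X$, the ball $B_G(x,q)$ meets at most one branch set and at most one branch path, which are incident if both exist. So it meets at most one row and at most one column. Hence at least $t-N$ rows and at least one column avoid $B_G(X,q)$. Their union is connected and contains at least $t-N>t/2$ vertices of $W$, a contradiction.
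\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:EP}]
Take the tree-decomposition from Theorem~\ref{thm:grid}\,(i). Apply~\ref{T2} to the sets $B_G(Y,q)$, where $Y$ ranges over the vertex sets of the $q$-fat models of $H$. These sets are connected because $H$ is. If $k$ of them are disjoint, then the corresponding models form a $q$-fat model of $k\cdot H$. Otherwise at most $k-1$ bags meet them all, and we enlarge by $q$ the balls that cover these bags.
\end{proof}

\section{Riddles in the Dark (aka The radius must grow)}\label{sec:lower}

We now prove Theorem~\ref{thm:lower}. The graph is arranged in levels. Every $S$--$T$ path will have to use a noticeable part of some level, and concentration of measure will then bring it close to a large part of the next level.

Let $\ham(x,y)$ denote the proportion of coordinates in which $x,y\in\mathbb{Z}_2^d$ differ. We use a standard consequence of the bounded differences inequality~\cite{McD}: if two subsets of $\mathbb{Z}_2^d$ have densities $\mu,\mu'$ and $\ham$-distance at least $\eta$, then
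\begin{equation}\label{eq:conc}
\mu\mu'\le e^{-\eta^2d}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
\textbf{Definition of parameters:}
Choose $d_0$ with $2^{d_0}>2N$, and put $\eta:=1/((2R+1)d_0)$. We write $Q_j:=\mathbb{Z}_2^{d_j}$. For $j=0,\dots,R-1$ in turn, choose a multiple $d_{j+1}$ of $d_j$ with
\begin{equation}\label{eq:dim}
e^{-\eta^2d_{j+1}}\le\frac1{4R|Q_j|}.
\end{equation}
Repeating every coordinate equally often gives a $\ham$-isometric embedding $\iota\colon Q_j\to Q_{j+1}$.
\medskip

\noindent\textbf{Definition of the graph:}
For $0\le j\le R$, an \emph{address of level $j$} is a sequence in $Q_R\times\dots\times Q_{j+1}$. The only address of level $R$ is the empty one. The \emph{children} of an address $\alpha$ of level $j+1$ are the addresses $\alpha a$ with $a\in Q_{j+1}$. The \emph{block} of an address $\alpha$ of level $j$ is the set $\{\alpha\}\times Q_j$, and $L_j$ is the union of the blocks of level $j$.

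The graph $G$ contains $L_0\cup\dots\cup L_R$, and is built as follows.
\begin{itemize}
\item For $0\le j<R$, join $(\alpha a,x)\in L_j$ to $(\alpha,y)\in L_{j+1}$ whenever $\ham(a+\iota(x),y)\le\eta$.
\item Add a vertex $o$ adjacent to all of $L_R$.
\item Call the blocks of level $0$ \emph{layers}, and order them lexicographically by address. Join any two vertices in consecutive layers by a new path of length $2R+1$, called a \emph{connector}.
\end{itemize}
Let $S$ be the first layer and $T$ the last.
\medskip

\noindent\textbf{No few balls separate:}
Define $\pi\colon L_0\cup\dots\cup L_R\to Q_R$ by $\pi(\emptyset,y):=y$ and $\pi(\alpha a,x):=\pi(\alpha,a+\iota(x))$. By induction, $\pi$ is isometric on each block. So the images of the ends of an edge between blocks have $\ham$-distance at most $\eta$.

Consider a path between two distinct vertices of one layer. If it uses a connector or the vertex $o$, then it has length at least $2R+1$. If not, then its length is at least $1/(d_0\eta)=2R+1$, because the images of its ends have $\ham$-distance at least $1/d_0$. Hence a ball of radius $R$ contains at most one vertex of each layer.

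Given $N$ such balls, mark the vertices of $L_0$ that they contain. If a ball is centred in the interior of a connector, mark the ends of that connector too. Each layer has at most $2N<|Q_0|$ marked vertices. Choose an unmarked vertex in every layer and join these by connectors. A ball can only meet a connector if it contains an end or is centred in its interior. So this $S$--$T$ path avoids all $N$ balls.
\medskip

\noindent\textbf{Every path is heavy:}
Give $o$ weight $1$, give each vertex of $L_j$ weight $1/|L_j|$ for $j\in[R]$, and give all other vertices weight $0$. The total weight is $R+1$. We claim that $B_G(P,1)$ has weight at least $1/4$ for every $S$--$T$ path $P$. If $P$ meets $L_R\cup\{o\}$, then $o\in B_G(P,1)$, so assume that it does not.

Call an address \emph{used} if $P$ meets its block, and let $u_j$ be the proportion of addresses of level $j$ that are used.

Fix an address $\alpha$ of level $0$, and delete $o$ and the blocks of all prefixes of $\alpha$, including $\alpha$ itself. Every remaining address is smaller or larger than $\alpha$ at the first entry in which they differ. No edge or connector joins the block of a smaller address to the block of a larger one. Moreover, $S$ is deleted or smaller, and $T$ is deleted or larger. So the deleted vertices separate $S$ from $T$. It follows that every address of level $0$ has a used prefix of level less than $R$, and therefore
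\begin{equation}\label{eq:used}
u_0+\dots+u_{R-1}\ge1.
\end{equation}

Now let $0\le j<R$. Call an address of level $j+1$ \emph{busy} if at least a proportion $1/(2R)$ of its children are used. The proportion of addresses of level $j+1$ that are busy is at least $u_j-1/(2R)$.

Let $\alpha$ be busy. For each used child $\alpha a$, choose a vertex $(\alpha a,x_a)$ of $P$, and let $A\subseteq Q_{j+1}$ be the set of all the points $a+\iota(x_a)$. Each point arises from at most $|Q_j|$ children, so $A$ has density at least $1/(2R|Q_j|)$. By~\eqref{eq:conc} and~\eqref{eq:dim}, at least half of $Q_{j+1}$ is within $\ham$-distance $\eta$ of $A$. This means that $B_G(P,1)$ contains at least half of the block of $\alpha$.

By~\eqref{eq:used}, the weight of $B_G(P,1)$ is therefore at least
\[
\sum_{j=0}^{R-1}\frac12\Big(u_j-\frac1{2R}\Big)\ge\frac14,
\]
as claimed.

Finally, let $\phi$ be a $1$-flow, and write $w$ for the weight. Then
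\[
\frac14\sum_P\phi(P)\le\sum_P\phi(P)\,w(B_G(P,1))=\sum_{v\in V(G)}w(v)\sum_{P:\,d_G(v,P)\le1}\phi(P)\le R+1.\qedhere
\]
\end{proof}

Replacing every edge by a path of length $q$ gives the same bound for $q$-flows, with balls of radius $(R-1)q$. Together with the proof of Corollary~\ref{cor:flow}, this shows that the radius in Theorem~\ref{thm:menger} must be $\Omega(q/\eps)$ when $\eps=1/k$.

\section{Discussion}\label{sec:discussion}

We close with three problems that our methods leave open.

\paragraph{Bounded congestion.}
In Corollary~\ref{cor:list}, each ball meets a small proportion of the paths, but not a constant number of them. We were unable to prove the natural half-integral statement.

\begin{conjecture}
There are functions $f,g$ such that, for all $k,q\in\N$ and all vertex sets $S,T$ in a graph, either $f(k)$ balls of radius $g(k)\cdot q$ separate $S$ from $T$, or there are $k$ $S$--$T$ paths no three of which meet a common ball of radius $q$.
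\end{conjecture}

Our proof gives no control over a broken ball. Such a ball may meet many components of the unclustered graph, and these may be used by different paths.

\paragraph{The logarithm.}
By Corollary~\ref{cor:flow} and Theorem~\ref{thm:lower}, the radius needed to guarantee a $q$-flow of value $k/2$ lies between $\Omega(qk)$ and $\cO(qk\log k)$. We do not know which bound is the truth.

\paragraph{Coarse \EP\ properties.}
Albrechtsen, Bonamy, Bourneuf and Davies~\cite{ABBD} ask which planar graphs have the coarse \EP\ property, or its weak form, in which the radius may depend on $k$. We do not settle this question. Corollary~\ref{cor:EP} does show that a connected graph $H$ has the weak property provided that, for all $k$ and $q$, every $(t,q',\eps)$-mirage forces a $q$-fat model of $k\cdot H$, for some $t$ depending only on $k$ and some $q'$ and $\eps$ depending on $k$ and $q$. It would be interesting to determine which fat minors are forced in this way.

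\end{document}
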